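\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\def\<{\langle}\def\>{\rangle}

\title[The critical power for shifted wave equations]{The critical power for shifted wave equations on homogeneous spaces and Riemannian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t^2u-(\Delta+\la_0)u=F(u)$ on a manifold with cocompact isometry group. Here $\la_0$ is the bottom of the spectrum and $F(u)$ is of size $(\ln 1/|u|)^{1-p}|u|$ for small $u$. We give criteria for small data global existence and for blow up in terms of the Faber--Krahn profile. They yield a formula for the critical power whenever it is less than $3$ or $\la_0=0$. We then show that the critical power is $3$ on every homogeneous manifold of exponential growth, and on the universal cover of every closed negatively curved manifold. In contrast, each power in $(1,3]$ is critical on some hyperbolic surface, and there are universal covers with $\la_0>0$ on which even a pure power $|u|^q$ makes every nontrivial solution blow up.
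\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$, and let $\la_0$ be the bottom of the spectrum of $-\Delta$. Consider the shifted wave equation
\begin{equation}\label{nlw}
\begin{cases}
\partial_t^2u-(\Delta+\la_0)u=F(u),\\
u(0,x)=\vep u_0,\quad u_t(0,x)=\vep u_1,
\end{cases}
\end{equation}
with compactly supported $(u_0,u_1)\in H^1\times L^2$. We always assume that $M$ is \emph{cocompact}, meaning that it is covered by the isometric images of one compact set. Homogeneous spaces and regular coverings of closed manifolds are of this kind. We ask which feature of the geometry decides between global existence and blow up for small $\vep$.

For $M=\R^n$ and $F=|u|^q$, this is the subject of the Strauss conjecture \cite{St}: the critical power is the positive root of $(n-1)q^2-(n+1)q-2=0$. It was established by John \cite{Jo} for $n=3$ and by Glassey \cite{Gl} for $n=2$. For general $n$, blow up is due to Sideris \cite{Si}, and global existence to Georgiev--Lindblad--Sogge \cite{GLS} and Tataru \cite{Ta}.

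On the hyperbolic space $\hn$, small solutions are global even when $q$ is arbitrarily close to $1$; see Fontaine \cite{Fo}, Anker--Pierfelice--Vallarino \cite{APV} and Sire--Sogge--Wang \cite{SSW}. Related results hold on Damek--Ricci spaces \cite{APV2} and, without the shift, on symmetric spaces of any rank \cite{AZ}. Following a question of Georgiev, Wang and Zhang \cite{WZ} found that a critical power reappears on the logarithmic scale
\begin{equation}\label{log}
F(u)=(\ka+o(1))\Big(\ln\frac1{|u|}\Big)^{1-p}|u|\quad\text{as }u\to0,\qquad p>1,\ \ka>0 .
\end{equation}
They proved that it equals $3$ on $\mathbb H^3$, and conjectured the same value on every $\hn$. Zhang \cite{Z} confirmed this on $\mathbb H^2$; see Dai--Wang \cite{DW} for a recent account. These works rest on explicit solution formulas. On a general $M$ there are no such formulas, and no dispersive estimate is available.

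Throughout, we assume that $F\in C^1(\R)$ and
\begin{equation}\label{F}
F(0)=0,\qquad F(u)>0\ \ (u\ne0),\qquad |u|^{q_0}\lesssim F(u)\lesssim|u|^{q_1}\ \ (|u|\ge1),
\end{equation}
where $1<q_0\le q_1<\infty$ and $(n-2)q_1\le n+2$. A \emph{global solution} is a distributional solution with $(u,u_t)\in L^\infty_{loc}(\R;H^1\times L^2)$, supported in a cone $\{d(o,x)\le|t|+R\}$. We distinguish two behaviors.
\begin{itemize}
\item[(GE)] For all $(u_0,u_1)$, there is a global solution when $|\vep|$ is small enough.
\item[(BU)] There is no global solution other than $u\equiv0$.
\end{itemize}
If $|F'(u)|\lesssim1+|u|^{q-1}$ with $(n-2)q\le n$, the problem is locally well posed in $H^1\times L^2$. Solutions are then unique, and (BU) says that every nontrivial one blows up at a finite positive or negative time.

The relevant geometric quantity is the Faber--Krahn profile at the bottom of the spectrum,
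$$\La(v)=\inf\Big\{\frac{Q(f)}{\|f\|_2^2}:\ 0\ne f\in \mathrm{Lip}_c(M),\ |\{f\neq0\}|\le v\Big\},\qquad Q(f)=\int_M|\nabla f|^2-\la_0f^2 .$$
We put
$$\ka_p=\liminf_{v\to\infty}\,(\ln v)^{p-1}\La(v)\in[0,\infty].$$
Our first two results hold on every cocompact manifold.

\begin{theorem}[Global existence]\label{thm-ge}
Let $p>1$, and suppose that $p<3$ or $\la_0=0$. Then \textup{(GE)} holds if
$$\limsup_{u\to0}\frac{F(u)}{|u|}\Big(\ln\frac1{|u|}\Big)^{p-1}<2^{1-p}\ka_p .$$
In particular, it holds for \eqref{log} when $\ka<2^{1-p}\ka_p$.
\end{theorem}

\begin{theorem}[Formation of singularity]\label{thm-bu}
Let $m(\sigma)=\inf_{|u|\ge\sigma}F(u)/|u|$. Then \textup{(BU)} holds if
$$\liminf_{v\to\infty}\frac{\La(v)}{m(1/v)}<1 .$$
In particular, it holds for \eqref{log} when $\ka>\ka_p$.
\end{theorem}

No sign condition is imposed on the data. To read off the critical power, set
\begin{equation}\label{pc}
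p_c(M)=1+\limsup_{v\to\infty}\frac{\ln(1/\La(v))}{\ln\ln v}\in[1,\infty].
\end{equation}
Then $\ka_p=0$ for $p<p_c$ and $\ka_p=\infty$ for $p>p_c$. So (BU) always holds for $1<p<p_c$, and (GE) holds for all $p>p_c$ provided $p_c<3$ or $\la_0=0$. The classical spaces lie exactly on the borderline $p_c=3$, where a stronger inequality is needed.

\begin{theorem}[Critical power three]\label{thm-3}
Suppose that $M$ is either
\begin{itemize}
\item[(a)] a homogeneous Riemannian manifold of exponential volume growth, or
\item[(b)] a regular covering of a closed Riemannian manifold whose deck group is non-elementary Gromov hyperbolic.
\end{itemize}
Then $\La(v)\sim(\ln v)^{-2}$ for large $v$. For the nonlinearity \eqref{log}, \textup{(BU)} holds if $1<p<3$ and \textup{(GE)} holds if $p>3$. If $p=3$, then \textup{(GE)} holds for small $\ka$ and \textup{(BU)} for large $\ka$. Moreover, \textup{(GE)} holds for $F=|u|^q$ whenever $q>1$ and $(n-2)q\le n+2$.
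\end{theorem}

Class (a) contains the symmetric spaces of noncompact type of every rank, the Damek--Ricci spaces, and all left-invariant metrics on connected Lie groups of exponential growth. Class (b) contains the universal cover of every closed manifold of variable negative curvature. It also allows arbitrary metrics on such a manifold, and hence trapped geodesics. Thus the value conjectured in \cite{WZ} for $\hn$ is shared by all these spaces.

One might guess that exponential growth, or a spectral gap, is enough to force this value. Neither is.

\begin{theorem}[Other critical powers]\label{thm-ex}
\textup{(i)} For each $p_*\in(1,3]$ there is a regular covering $M$ of a closed surface of curvature $-1$, of exponential growth, with $\la_0=0$ and $p_c(M)=p_*$.

\textup{(ii)} For each $n\ge5$ there is a metric on the connected sum $\mathbb T^n\#\mathbb T^n$ whose universal cover satisfies $\la_0>0$ and $\La(v)\lesssim v^{-c}$ for some $c>0$ and all large $v$. On this cover, \textup{(BU)} holds for every nonlinearity \eqref{log}, and also for $F=|u|^q$ with $q>1$ close to $1$.
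\end{theorem}

Let us indicate the methods and their origins. Global existence comes from a potential well argument in the style of Sattinger \cite{Sa}. Its input is a logarithmic relative of the Poincar\'e--Sobolev and Poincar\'e--Hardy inequalities on $\hn$ \cite{MS,BGG}. The usual truncation method \cite{BCLS} does not apply to the shifted form $Q$, so we localize smoothly in the variable $\ln\ln(1/|f|)$. This costs $(\ln 1/|f|)^{-2}$, which explains the special role of $p=3$. For blow up, we turn a global wave into a supersolution of a heat equation by the transmutation of Kannai \cite{Kan}, and apply a variant of Kaplan's eigenfunction method \cite{Kap}.

The proof of Theorem \ref{thm-3}(a) combines the translation argument of Coulhon--Saloff-Coste \cite{CS} with the use of the modular function as in Saloff-Coste--Woess \cite{SW}. Part (b) adapts a lemma of Gou\"ezel \cite{Go}. It also needs exponential decay of the Green function at $\la_0$. This is known for random walks \cite{Go} and in negative curvature \cite{LL}, and we give a short proof for arbitrary metrics. Theorem \ref{thm-ex}(i) uses the groups of Brieussel--Zheng \cite{BZ}, and (ii) is modeled on Cartwright's random walks on free products \cite{Ca}.

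We close with some questions that are not settled here. When $\la_0>0$ and $3\le p_c<\infty$, we prove that \eqref{pc} is critical only for the spaces of Theorem \ref{thm-3}. We do not find the exact threshold for $\ka$ at $p=p_c$. Finally, our existence results need the upper bound in \eqref{F}, so they cover the particular model $(\sinh^{-1}(1/|u|))^{1-p}|u|$ of \cite{WZ} only when $(n-2)p\le n+2$. The blow up proof uses that bound only to know that $F(u)\in L^1_{loc}$.

\subsection*{Organization of this paper}
Section 2 collects two identities for $Q$. Theorems \ref{thm-ge} and \ref{thm-bu} are proved in Sections 3 and 4. Section 5 contains the proof of Theorem \ref{thm-3}, and Section 6 the examples.

\subsection*{Notation}
\begin{itemize}
\item $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. The positive constants $c,C$ may change at each occurrence.
\item $o\in M$ is a base point, $d$ is the distance, $|E|$ is the measure of $E$, and $\<f,g\>=\int_Mfg$.
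\item $H=-\Delta-\la_0$ and $Q_z(f)=Q(f)+z\|f\|_2^2$. The associated bilinear forms are $Q(\cdot,\cdot)$ and $Q_z(\cdot,\cdot)$.
\item $\chi\in C_c^\infty((-1,1))$ is fixed, with $\sum_{j\in\Z}\chi(t-j)^2=1$.
\end{itemize}

\section{Preliminary}

By cocompactness, the local Poincar\'e and Harnack inequalities and the interior elliptic and parabolic estimates hold with constants independent of the location. Balls grow at most exponentially, and $H^1(M)\subset L^{q_1+1}(M)$.

There is a smooth $h>0$ with $Hh=0$ \cite{Su}. For any such $h$, the function $|\nabla\ln h|$ is bounded, and integration by parts gives
\begin{equation}\label{gs}
Q(f)=\int_M\cE(f),\qquad \cE(f):=h^2|\nabla(f/h)|^2,\qquad f\in H^1 .
\end{equation}
In particular, for some constant $A\ge0$,
\begin{equation}\label{grad}
|\nabla f|^2\le2\cE(f)+Af^2 .
\end{equation}
If $\la_0=0$, we take $h=1$ and $A=0$.

We also use the IMS localization formula: if $\sum_j\chi_j^2=1$, then
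\begin{equation}\label{ims}
\sum_jQ(\chi_jf)=Q(f)+\int f^2\sum_j|\nabla\chi_j|^2 .
\end{equation}
It holds pointwise for the integrands, because $\sum_j\chi_j\nabla\chi_j=0$.

\section{Global existence}

Let $\theta=p-1$. For a parameter $L\ge1$, define
$$\ell(s)=L+\max\Big(0,\ln\frac1{|s|}\Big),\qquad I(f)=\int f^2\ell(f)^{-\theta}.$$
The functional $I$ is continuous on $L^2$. We reduce global existence to the inequality
\begin{equation}\label{key}
K I(f)\le Q(f)\qquad\text{for all }f\in H^1\text{ with }I(f)\le1 .
\end{equation}

\begin{lem}[Nonlinear estimates]\label{mainlem}
\textup{(i)} Suppose that $\theta<2$ or $\la_0=0$, and let $0<K<2^{-\theta}\ka_p$. Then \eqref{key} holds for large $L$.

\textup{(ii)} Suppose that $\theta=2$ and that, for all $f\in H^1$ and all $E\subset M$ of finite measure,
\begin{equation}\label{well}
\int_Ef^2\lesssim\ln^2(2+|E|)\,Q(f).
\end{equation}
Then \eqref{key} holds with $L=1$ and some $K>0$.
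\end{lem}

Theorem \ref{thm-ge} follows from part (i) and the next lemma.

\begin{lem}\label{lem-well}
If \eqref{key} holds and $\limsup_{u\to0}F(u)|u|^{-1}(\ln1/|u|)^\theta<K$, then \textup{(GE)} holds.
\end{lem}

\begin{proof}
Choose $K'<K$ and $\sigma\in(0,1)$ with $F(s)\le K'|s|\ell(s)^{-\theta}$ for $|s|\le\sigma$. For $k\ge1$, let $F_k(s)=F(\max(-k,\min(s,k)))$ and $\mathcal F_k(s)=\int_0^sF_k$. Uniformly in $k$,
$$|\mathcal F_k(s)|\le\tfrac12K's^2\ell(s)^{-\theta}+C|s|^{q_1+1}1_{|s|>\sigma}.$$

Suppose that $Q(f)<K$. Then $I(f)\le1$. Indeed, otherwise $I(\tau f)=1$ for some $\tau\in(0,1)$, and \eqref{key} gives $K\le Q(\tau f)<K$. Hence $KI(f)\le Q(f)$. For $g=(|f|-\sigma/2)_+$, \eqref{grad} yields
$$\|g\|_{H^1}^2\lesssim Q(f)+\int_{|f|>\sigma/2}f^2\lesssim Q(f)+I(f)\lesssim Q(f).$$
By the Sobolev inequality, $\int_{|f|>\sigma}|f|^{q_1+1}\lesssim Q(f)^{(q_1+1)/2}$. Since $K'<K$ and $q_1>1$, there are $c,\eta>0$, independent of $k$, such that
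\begin{equation}\label{coer}
\tfrac12Q(f)-\int\mathcal F_k(f)\ge c\,Q(f)\qquad\text{whenever }Q(f)\le\eta .
\end{equation}

As $F_k$ is globally Lipschitz, \eqref{nlw} with $F_k$ in place of $F$ has a global solution $u^k\in C(\R;H^1)\cap C^1(\R;L^2)$, supported in a cone independent of $k$. Its energy
$$\tfrac12\|u^k_t\|_2^2+\tfrac12Q(u^k)-\int\mathcal F_k(u^k)$$
is conserved and is $O(\vep^2)$. For small $\vep$, \eqref{coer} and continuity show that $Q(u^k(t))$ never reaches $\eta$, and that
$$\|u^k_t(t)\|_2^2+Q(u^k(t))\lesssim\vep^2,\qquad t\in\R .$$
Integrating in time, we get $\|u^k(t)\|_{H^1}\lesssim|\vep|(1+|t|)$. A subsequence therefore converges to some $u$ in $C_{loc}(\R;L^2)$ and almost everywhere. The functions $F_k(u^k)$ are bounded in $L^{1+1/q_1}_{loc}$, so they converge to $F(u)$ in $L^1_{loc}$. Thus $u$ is a global solution.
\end{proof}

\subsection{Proof of Lemma \ref{mainlem}}
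By density we may take $f\in C_c^\infty$ with $I(f)\le1$. Write $\ell=\ell(f)$. Since $|f|\ge e^{-r}$ where $\ell\le r$, we have
\begin{equation}\label{level}
|\{\ell\le r\}|\le r^\theta e^{2r}.
\end{equation}
For $D>0$ and $j\ge0$, set
$$f_j=f\,\chi\Big(\frac1D\ln\frac\ell L-j\Big).$$
Then $f_j\in\mathrm{Lip}_c$, $\sum f_j^2=f^2$, and $Le^{D(j-1)}\le\ell\le Le^{D(j+1)}$ where $f_j\ne0$. We have $|f\nabla\ell|\le|\nabla f|$ where $f\neq0$, and $\nabla f=0$ almost everywhere on $\{f=0\}$. So \eqref{ims} and \eqref{grad} give
\begin{equation}\label{sum}
\sum_jQ(f_j)\le Q(f)+\frac C{D^2}\int\frac{|\nabla f|^2}{\ell^2}\le\Big(1+\frac C{D^2L^2}\Big)Q(f)+\frac{CA}{D^2}\int\frac{f^2}{\ell^2},
\end{equation}
where $C$ depends only on $\chi$.

\subsubsection{Case \textup{(i)}}
Choose $K_1<\ka_p$ and a small $D>0$ such that $K_2:=K_1(2e^{3D})^{-\theta}>K$. For large $L$, \eqref{level} shows that $|\{f_j\ne0\}|\le\exp(2Le^{D(j+2)})$ for all $j\geq 0$. By the definition of $\ka_p$,
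$$Q(f_j)\ge K_1\big(2Le^{D(j+2)}\big)^{-\theta}\|f_j\|_2^2\ge K_2\int f_j^2\ell^{-\theta}.$$
Hence the left side of \eqref{sum} is at least $K_2I(f)$. The last term of \eqref{sum} vanishes if $\la_0=0$, and is at most $CAD^{-2}L^{\theta-2}I(f)$ if $\theta<2$. Taking $L$ large, we obtain \eqref{key}.

\subsubsection{Case \textup{(ii)}}
Now the localization error has the same order as $I(f)$, and we use a large integer $D$ instead. Let $L=1$. The set $\{f_j\neq0\}$ is covered by at most $2D$ of the sets $E_k=\{e^{k-1}\le\ell\le e^k\}$, $k\ge1$. By \eqref{level}, $\ln(2+|E_k|)\lesssim e^k$. So \eqref{well} gives $\int_{E_k}f_j^2\ell^{-2}\lesssim Q(f_j)$. Summing over these $k$ and then over $j$, and using \eqref{sum}, we get
$$I(f)\lesssim D\sum_jQ(f_j)\lesssim DQ(f)+D^{-1}I(f).$$
For large $D$ the last term is absorbed, which proves the lemma. \qed

\section{Formation of singularity}

In this section we prove Theorem \ref{thm-bu}. By \eqref{F}, $m(\sigma)>0$. Since $F'(0)=0$, we also have $m(\sigma)\to0$ as $\sigma\to0$. Under \eqref{log}, $m(1/v)=(\ka+o(1))(\ln v)^{1-p}$, so it suffices to prove the first assertion. Let $u$ be a global solution.

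\subsection{Reduction to a heat equation}
Let $0\le\varphi_0\le1$ be a smooth cutoff on $\R\times M$, and let $\varphi=\varphi_0^l$ with an integer $l\ge2q_0/(q_0-1)$. Then $|(\partial_t^2+H)\varphi|\lesssim\varphi^{1/q_0}$. The equation, H\"older's inequality and \eqref{F} give
$$\iint F(u)\varphi\lesssim\iint|u|\varphi^{1/q_0}\lesssim\Big(1+\iint F(u)\varphi\Big)^{1/q_0}.$$
Moving $\varphi$ by time translations and isometries, we conclude that
\begin{equation}\label{apriori}
\sup_{t_0\in\R,\ x_0\in M}\int_{t_0}^{t_0+1}\!\!\int_{B(x_0,1)}\big(F(u)+|u|\big)<\infty .
\end{equation}

Let $g_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$, and define
$$w(s)=\int_\R g_s(t)u(t)\,dt,\qquad N(s)=\int_\R g_s(t)F(u(t))\,dt .$$
By \eqref{apriori} and the support condition, $\int_t^{t+1}\int_M(F(u)+|u|)\lesssim e^{C|t|}$. So $w$ and $N$ are smooth functions of $s>0$ with values in $L^1(M)$. Since $\partial_sg_s=\partial_t^2g_s$, and $g_s\ge s^{-1/2}g_1$ for $s\ge1$, we have
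\begin{equation}\label{heat}
\partial_sw+Hw=N,\qquad N(s)\ge s^{-1/2}N(1)\quad(s\ge1).
\end{equation}
By \eqref{apriori}, $w(s)$ stays bounded in $L^1_{loc}(M)$ as $s\to\infty$. We shall show that $N(1)=0$, which forces $u\equiv0$.

\subsection{An unstable mode}
By hypothesis, there are $\vartheta\in(0,1)$ and arbitrarily large $v$ with $\La(v)<\vartheta^2m(1/v)$. For such $v$, put $a=\vartheta m(1/v)$; we may assume $a\le1$. Choose $f\in\mathrm{Lip}_c$ with $|\{f\ne0\}|\le v$ and $Q(f)<\vartheta a\|f\|_2^2$. Then choose $\zeta\in C_c^\infty(\{f\ne0\})$ with $0\le\zeta\le1$ and
$$Q(f)-a\int\zeta f^2<-(1-\vartheta)a\|f\|_2^2 .$$
The essential spectrum of $H-a\zeta$ lies in $[0,\infty)$. So the bottom of its spectrum is a simple eigenvalue $-\mu^2$, with
$$(1-\vartheta)a\le\mu^2\le a .$$
The eigenfunction $\phi\in L^2$ is positive and tends to zero at infinity. Normalize it by $\max\phi=1$. After moving $\zeta$ and $\phi$ by an isometry, the maximum is attained in a fixed compact set. By Harnack's inequality,
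\begin{equation}\label{harn}
\phi\ge c_R>0\quad\text{on }B(o,R),\qquad\text{with $c_R$ independent of $v$.}
\end{equation}

Let $\psi(s)=e^{-s(H-a\zeta+\mu^2)}\zeta\ge0$. By the spectral theorem, $\psi(s)$ converges in $L^2$ to a positive multiple of $\phi$ as $s\to\infty$. The semigroup at time one maps $L^2$ to $L^\infty$. Hence the convergence is uniform, and $\psi$ is bounded on $[0,\infty)\times M$.

\subsection{End of the proof}
The definition of $m$ gives $a|u|\le\vartheta F(u)+a/v$. Averaging against $g_s$, we get $a\zeta w\le\vartheta N+a\zeta/v$.

Fix $S>1$. On $[0,S]\times M$, the functions $\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded, so we may pair \eqref{heat} with $\psi(S-s)$. For $1\le s\le S$,
\begin{align*}
\frac d{ds}\Big(e^{-\mu^2(s-1)}\<w(s),\psi(S-s)\>\Big)&=e^{-\mu^2(s-1)}\<N-a\zeta w,\psi(S-s)\>\\
&\ge e^{-\mu^2(s-1)}\Big\<\frac{1-\vartheta}{\sqrt s}N(1)-\frac av\zeta,\ \psi(S-s)\Big\>.
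\end{align*}
Integrate over $[1,S]$ and let $S\to\infty$. The boundary term $e^{-\mu^2(S-1)}\<w(S),\zeta\>$ tends to zero, because $w$ is bounded in $L^1_{loc}$. By dominated convergence,
$$(1-\vartheta)\<N(1),\phi\>\int_1^\infty\frac{e^{-\mu^2(s-1)}}{\sqrt s}\,ds\le-\<w(1),\phi\>+\frac{a\<\zeta,\phi\>}{v\mu^2}\le\|w(1)\|_1+\frac1{1-\vartheta}.$$
The integral on the left is $\gtrsim1/\mu$. Therefore $\<N(1),\phi\>\lesssim\mu$, with a constant independent of $v$. As $v\to\infty$ we have $\mu\to0$, and \eqref{harn} yields $N(1)=0$. \qed

\section{Spaces with critical power three}

Theorem \ref{thm-3} is reduced to the following geometric statement.

\begin{lem}[Spectral estimates]\label{lem-geo}
Let $M$ be as in Theorem \ref{thm-3}. Then $\La(v)\lesssim(\ln v)^{-2}$ for large $v$. Moreover, either \eqref{well} holds, or $\la_0=0$ and $\La(v)\gtrsim(\ln v)^{-2}$ for large $v$.
\end{lem}

Indeed, \eqref{well} also implies $\La(v)\gtrsim(\ln v)^{-2}$. So $\ka_p=0$ for $p<3$ and $0<\ka_3<\infty$, and Theorem \ref{thm-bu} gives the blow up statements. In both alternatives, Lemma \ref{mainlem} gives \eqref{key} with $\theta=2$ and some $K>0$. Lemma \ref{lem-well} then gives all the existence statements.

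\subsection{The upper bound}
The manifold $M$ is quasi-isometric to a connected Lie group or to a hyperbolic group. These have finite asymptotic Assouad--Nagata dimension, by \cite{HP} and \cite{LS} respectively. That is, there is $C$ such that, for every large $R$, $M$ has a cover $\{U_j\}$ by sets of diameter at most $CR$, and each ball of radius $R$ meets at most $C$ of them.

Let $\psi_j=(1-2d(\cdot,U_j)/R)_+$ and $\chi_j=\psi_j(\sum_i\psi_i^2)^{-1/2}$. Then $\sum|\nabla\chi_j|^2\lesssim R^{-2}$. Apply \eqref{ims} to a nonzero $f\in C_c^\infty$ with $Q(f)\le R^{-2}\|f\|_2^2$. We find $j$ with $\chi_jf\ne0$ and $Q(\chi_jf)\lesssim R^{-2}\|\chi_jf\|_2^2$. The support of $\chi_j$ has volume at most $e^{CR}$, so $\La(v)\lesssim(\ln v)^{-2}$.

\subsection{Homogeneous manifolds}
The identity component of the isometry group is a Lie group acting properly and transitively. Divide it by its radical and then by the center of the quotient, and take an Iwasawa decomposition of the result. The preimage $P$ of the solvable Iwasawa factor is a closed, solvable, cocompact subgroup. In particular, $P$ is amenable and acts properly and cocompactly on $M$.

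Let $da$ be a left Haar measure on $P$. Define the homomorphism $\de$ by $\int\varphi(as)\,da=\de(s)\int\varphi(a)\,da$, so that $\de(a)\,da$ is a right Haar measure. Choose $0\le\be\in C_c^\infty(M)$ with $\int_P\be(a^{-1}x)\,da=1$ for all $x$. Then
\begin{equation}\label{unfold}
\int_M\varphi=\int_M\be(x)\int_P\varphi(ax)\,da\,dx .
\end{equation}

\subsubsection{An equivariant ground state}
We claim that $h$ in \eqref{gs} can be chosen so that
\begin{equation}\label{equiv}
h(ax)=\de(a)^{1/2}h(x),\qquad a\in P .
\end{equation}
Minimize $\int\be|\nabla h|^2$ among the $h\in H^1_{loc}$ satisfying \eqref{equiv} and $\int\be h^2=1$. By \eqref{equiv}, a minimizing sequence is bounded in $H^1_{loc}$. So the minimum $\la$ is attained at some $h\ge0$. For $\varphi\in C_c^\infty$, the function $\int_P\de(a)^{1/2}\varphi(ax)\,da$ satisfies \eqref{equiv}. Using it as a variation and applying \eqref{unfold}, we get $\int\nabla h\cdot\nabla\varphi=\la\int h\varphi$. Hence $h$ is smooth and positive, and
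$$\int|\nabla(hw)|^2-\la\int h^2w^2=\int h^2|\nabla w|^2,\qquad w\in C_c^\infty .$$
This shows that $\la\le\la_0$.

Conversely, by amenability there are unit vectors $\xi\in C_c(P)$ of $L^2(\de\,da)$ which are arbitrarily close to invariant under right translation by a given compact set. For $w(x)=\int_P\xi(s)\be(s^{-1}x)\,ds$, we have
$$w(ax)-\xi(a)=\int_P\big(\xi(as)-\xi(a)\big)\be(s^{-1}x)\,ds .$$
This function and its $x$-gradient are small in $L^2(\de\,da)$, uniformly for $x\in\supp\be$. By \eqref{unfold} and \eqref{equiv}, $\int h^2w^2$ is close to $1$ and $\int h^2|\nabla w|^2$ is close to $0$. So $\la=\la_0$, and the claim follows. If $\de\equiv1$, a constant is a minimizer, and $\la_0=0$.

\subsubsection{Translations}
Let $S$ be a compact symmetric neighborhood of the identity which generates $P$. Choose smooth bounded domains $B\supset\supp\be$ and $B'\supset SB$. For $f\in\mathrm{Lip}_c$, define
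$$\bar f(a)=\frac1{|B|}\int_B\frac{f(ax)}{h(x)}\,dx,\qquad U_s\bar f(a)=\de(s)^{-1/2}\bar f(as).$$
The operators $U_s$ form a unitary representation on $L^2(da)$. By \eqref{equiv}, $U_s\bar f(a)$ is $\de(a)^{1/2}$ times the mean of $f/h$ over $asB$, and $h^2\sim\de(a)$ on $aB'$. So the Poincar\'e inequality on $aB'$ gives
\begin{equation}\label{poin}
|U_s\bar f(a)-\bar f(a)|^2+\int_B\Big|\frac{f(ax)}{h(x)}-\bar f(a)\Big|^2dx\lesssim\int_{aB'}\cE(f),\qquad s\in S .
\end{equation}
The measure of $\{a:x\in aB'\}$ is bounded uniformly in $x$. So the right side of \eqref{poin} has integral $\lesssim Q(f)$ over $P$. It follows that $\|U_s\bar f-\bar f\|_2^2\lesssim k^2Q(f)$ for $s\in S^k$.

Given $E$, let $\omega(a)=\int\be(x)1_E(ax)\,dx$. Then $\omega\lesssim1$ and $\int_P\omega=|E|$. If $U$ is any average of operators $U_s$ with $s\in S^k$, then \eqref{unfold} and \eqref{poin} give
\begin{equation}\label{trans}
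\int_Ef^2\lesssim Q(f)+\int_P\omega\bar f^2\lesssim k^2Q(f)+|E|\,\|U\bar f\|_\infty^2 .
\end{equation}

Suppose that $\de\not\equiv1$, and pick $s\in S$ with $\de(s)>1$. By \eqref{poin},
$$\|\bar f\|_\infty\le\de(s)^{-1/2}\|\bar f\|_\infty+CQ(f)^{1/2}.$$
Hence $\|U_{s^k}\bar f\|_\infty^2=\de(s)^{-k}\|\bar f\|_\infty^2\lesssim\de(s)^{-k}Q(f)$. Taking $k=\lceil C\ln(2+|E|)\rceil$ in \eqref{trans} proves \eqref{well}.

Suppose that $\de\equiv1$, so that $\la_0=0$. By \eqref{unfold} and the \v Svarc--Milnor lemma, the exponential growth of $M$ gives $|S^k|\gtrsim e^{ck}$. For the uniform average $U$ over $S^k$, we get
$$\|U\bar f\|_\infty^2\le|S^k|^{-1}\|\bar f\|_2^2\lesssim e^{-ck}\|f\|_2^2 .$$
Take $E=\{f\ne0\}$ and $k$ as before, with $C$ large. The last term of \eqref{trans} is then absorbed, and $\La(v)\gtrsim(\ln v)^{-2}$.

\subsection{Hyperbolic coverings}
Let $\Gamma$ be the deck group, with word length $|\cdot|$ and spheres $S_k$. Choose $0\le\be\in C_c^\infty$ such that the translates $\be_\gam=\be\circ\gam^{-1}$ sum to $1$, and a smooth bounded domain $B\supset\supp\be$. For $0<z\le1$, put
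$$w_\gam=(H+z)^{-1}\be_\gam,\qquad w=w_{\id},\qquad g(\gam)=\<w,\be_\gam\>.$$
All constants below are independent of $z$. Since $w\ge(H+1)^{-1}\be\gtrsim\be$, we have $|\Delta w|\lesssim w$. Harnack's inequality therefore applies to $w$ everywhere, and $w\sim g(\gam)$ on $\gam B$.

Given $E$, let $\omega(\gam)=\int_E\be_\gam$. The Poincar\'e inequality for $f/h$ on $\gam B$, with the mean taken against $h\be_\gam$, gives
$$\int_E\be_\gam f^2\lesssim\int_{\gam B}\cE(f)+\omega(\gam)\<f,\be_\gam\>^2 .$$
We sum over $\gam$. The last sum is estimated by duality, using $\<f,\varphi\>^2\le Q_z(f)\<(H+z)^{-1}\varphi,\varphi\>$ for linear combinations $\varphi$ of the $\be_\gam$. This gives
\begin{equation}\label{BS}
\int_Ef^2\lesssim\big(1+\|T_E\|_{\ell^2\to\ell^2}\big)Q_z(f),\qquad T_E(\alpha,\gam)=\omega(\alpha)^{1/2}g(\alpha^{-1}\gam)\,\omega(\gam)^{1/2}.
\end{equation}
We bound $T_E$ near and far from the diagonal separately.

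\subsubsection{Near the diagonal}
We first show, following \cite[Lemma 2.5]{Go}, that
\begin{equation}\label{sphere}
\sum_{\gam\in S_k}g(\gam)^2\lesssim1 .
\end{equation}
Let $\tilde g=g/g(\id)$. By Harnack's inequality, $w\ge c\,\tilde g(\alpha)w_\alpha$ on $\supp\be_\alpha$. This inequality then holds everywhere, because $\varphi=(c\,\tilde g(\alpha)w_\alpha-w)_+$ satisfies $Q_z(\varphi)=-\<\be,\varphi\>\le0$. Pairing it with $\be_{\alpha\gam}$, we get
$$\tilde g(\alpha)\tilde g(\gam)\lesssim\tilde g(\alpha\gam).$$

By \cite[Lemma 2.4]{Go}, for any $\alpha,\gam\in\Gamma$ there is $s$ with $|s|\le C$ and $|\alpha s\gam|\ge|\alpha|+|\gam|$. Then $\alpha$ lies within bounded distance of a geodesic from $\id$ to $\alpha s\gam$. So the map $(\alpha,\gam)\mapsto\alpha s\gam$ has bounded multiplicity on $S_k\times S_k$. Also $\tilde g(s)\gtrsim1$. The sums $\Sigma_k=\sum_{S_k}\tilde g^2$ therefore satisfy
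$$\Sigma_k^2\lesssim\sum_{0\le i\le C}\Sigma_{2k+i}.$$
Since $w\in L^2$, $\sup_k\Sigma_k$ is finite, and hence $\sup_k\Sigma_k\lesssim1$.

It remains to bound $g(\id)$. Since the cardinalities of the spheres are unbounded, there is $k$, independent of $z$, such that $\tilde g(\gam)\le1/2$ for some $\gam\in S_k$. Choose $t>0$ so that $\varphi=\be-t\be_\gam$ is orthogonal to $h$. By the Poincar\'e inequality and \eqref{gs}, $\<f,\varphi\>^2\lesssim Q(f)$. Taking $f=(H+z)^{-1}\varphi$, we get
$$1\gtrsim\<(H+z)^{-1}\varphi,\varphi\>=(1+t^2)g(\id)-2tg(\gam)\ge\tfrac34g(\id).$$
This proves \eqref{sphere}.

The Haagerup inequality for hyperbolic groups \cite{Jol,dlH} says that convolution by a function $\varphi$ supported in $S_k$ has norm $\lesssim(1+k)\|\varphi\|_{\ell^2}$ on $\ell^2(\Gamma)$. By \eqref{sphere}, for $R\ge1$,
\begin{equation}\label{near}
\text{the part of $T_E$ where $|\alpha^{-1}\gam|\le R$ has norm}\ \lesssim R^2 .
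\end{equation}
Taking $E$ to be a ball in \eqref{BS} and letting $z\to0$, we get $\int_{B(y,R)}f^2\lesssim R^2Q(f)$. Consequently, for every $\eta>0$,
\begin{equation}\label{point}
\int e^{-\eta d(x,y)}f(x)^2\,dx\le C_\eta Q(f),\qquad y\in M .
\end{equation}

\subsubsection{Far from the diagonal}
We next show that
\begin{equation}\label{decay}
g(\gam)\lesssim e^{-c|\gam|}.
\end{equation}
Let $k=\lfloor d(o,\gam o)\rfloor\ge1$. Let $x_0=o,x_1,\dots,x_k$ be points at unit spacing on a minimizing geodesic from $o$ to $\gam o$. Denote by $d_j$ the distance with length element $e^{-\eta d(\cdot,x_j)}ds$. If $\eta$ is small, there is $c_0>0$, depending only on $M$ and $\eta$, such that
\begin{equation}\label{visual}
d_j(o,x_i)\ge c_0,\qquad1\le j\le i .
\end{equation}
To see this, let $\varrho(y,y')=e^{-\eta(y|y')}$, where the Gromov product is based at $x_j$. Since $M$ is Gromov hyperbolic, $\varrho(y_0,y_l)\le2\sum_{\nu<l}\varrho(y_\nu,y_{\nu+1})$ for every chain when $\eta$ is small (see the proof of \cite[III.H.3.21]{BH}). Cut a path from $o$ to $x_i$ into arcs of length between $1/2$ and $1$. For each arc, the value of $\varrho$ at its endpoints is bounded by a constant times its $d_j$-length. As $\varrho(o,x_i)=1$, \eqref{visual} follows.

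Now define
$$b(x)=\sum_{j=1}^k\min\big(c_0,d_j(o,x)\big).$$
Let $x_{i(x)}$ be a point of $\{x_0,\dots,x_k\}$ nearest to $x$, and put $r(x)=d(x,x_{i(x)})$ and $W=e^{-\eta r}$. Since $d(x,x_j)\ge\max(r(x),|j-i(x)|/2)$,
$$|\nabla b|\le\sum_je^{-\eta d(\cdot,x_j)}\lesssim W^{1/2}.$$
For $j>i$ we have $d_j(o,x_i)\lesssim e^{-\eta(j-i)}$. With \eqref{visual}, this gives $b(x_i)=c_0i+O(1)$. Along the segment from $x_{i(x)}$ to $x$, the function $r$ is arc length. Integrating the gradient bound, we find
$$b(x)=c_0\,i(x)+O(1).$$

Let $D\geq1$ and $\chi_l=\chi(b/D-l)$. On the support of $\chi_l$, the index $i(x)$ takes $O(D)$ values. So \eqref{point} gives $\int W\chi_l^2f^2\lesssim DQ(\chi_lf)$. By \eqref{ims},
$$\int Wf^2\lesssim DQ(f)+D^{-1}\int Wf^2 .$$
Choosing $D$ large, we obtain $\int|\nabla b|^2f^2\lesssim\int Wf^2\lesssim Q(f)$, uniformly in $\gam$.

This allows an Agmon estimate. For $0<t\le1$, the function $f=e^{tb}w$ lies in $H^1$, and
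$$Q_z(f)=\<\be,e^{2tb}w\>+t^2\int|\nabla b|^2f^2\le C+Ct^2Q(f).$$
For a small fixed $t$, we get $Q(f)\lesssim1$. Since $b\ge c_0k-C$ on $\gam B$, \eqref{point} gives $e^{2tc_0k}g(\gam)^2\lesssim\int_{\gam B}f^2\lesssim1$. This is \eqref{decay}.

Finally, $\sum_\gam\omega(\gam)=|E|$. By \eqref{decay}, the part of $T_E$ where $|\alpha^{-1}\gam|>R$ has Hilbert--Schmidt norm $\lesssim e^{-cR}|E|$. Combine this with \eqref{near} for $R=C\ln(2+|E|)$, and let $z\to0$ in \eqref{BS}. This proves \eqref{well}, and completes the proof of Lemma \ref{lem-geo}. \qed

\section{Spaces with other critical powers}

\subsection{Proof of Theorem \ref{thm-ex}(i)}
We apply \cite[Theorem 1.1]{BZ} with the function $x^{(3-p_*)/2}$. It provides a finitely generated amenable group $\Gamma$ of exponential growth such that
$$\inf\big\{\|\nabla\varphi\|_2^2/\|\varphi\|_2^2:\ 1\le\#\supp\varphi\le v\big\}\sim(\ln v)^{1-p_*}$$
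on its Cayley graph. The fundamental group of a closed hyperbolic surface of large genus maps onto $\Gamma$. The corresponding covering $M$ has exponential growth, and $\la_0=0$ by \cite{BMP}.

The profiles of $M$ and $\Gamma$ are compared in the standard way, using a partition of unity $\be_\gam$ as above. Given $\varphi\ge0$ on $\Gamma$, the function $\sum\varphi(\gam)\be_\gam$ shows that $\La(v)\lesssim(\ln v)^{1-p_*}$. Conversely, let $f\ge0$ have small Rayleigh quotient and $|\{f\neq0\}|\le v$. By the Poincar\'e inequality, $\varphi(\gam)=\<f,\be_\gam\>$ satisfies
$$\|\nabla\varphi\|_2\lesssim\|\nabla f\|_2,\qquad\|\varphi\|_2\sim\|f\|_2,\qquad\|\varphi\|_1\le v^{1/2}\|f\|_2 .$$
The function $(\varphi-\|\varphi\|_2^2/(4\|\varphi\|_1))_+$ has support of size $\lesssim v$ and retains half of $\|\varphi\|_2^2$. This gives the reverse bound, so $p_c(M)=p_*$. \qed

\subsection{Proof of Theorem \ref{thm-ex}(ii)}
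Remove the ball of radius $1/4$ about the origin from each of two copies of $\R^n/\Z^n$. Join them by a neck $[-\frac14,\frac14]\times\mathbb S^{n-1}$ with metric $ds^2+\psi(s)^2d\omega^2$. Here $\psi$ is smooth, positive, even and nondecreasing in $|s|$, and $\psi(s)=|s|$ for $|s|\ge\tau$. The parameter $\tau<1/16$ will be small.

The universal cover $M$ is a tree of \emph{sheets}. Each sheet is a copy of $\R^n$ with a half neck at every lattice point. The unit cubes centered at these points divide $M$ into \emph{cells}. The translations of one sheet and the reflection in one of its necks generate a group $\Gamma=\Z^n*\Z_2$ of isometries. It permutes the cells simply transitively, and we label the cells by $\Gamma$.

Since $\pi_1(\mathbb T^n\#\mathbb T^n)$ is nonamenable, $\la_0>0$ \cite{Br}. A cutoff of a large cube in one sheet, made to vanish for $|s|\le\tau$ in each neck, shows that $\la_0\lesssim\tau^{n-2}$. So we may assume $\la_0\le1$.

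Fix a nonzero smooth $\be\ge0$, supported in a small ball inside one cell, at distance more than $1/3$ from the lattice. Let $\be_a$, $a\in\Gamma$, be its translates. For $0<z\le1$, put
$$w_a=(H+z)^{-1}\be_a,\qquad g(a,b)=\<w_a,\be_b\>.$$
Until $\tau$ is fixed, constants are independent of both $z$ and $\tau$. Comparison with a Dirichlet problem in a flat ball gives $w_a\gtrsim\be_a$. By Harnack's inequality, $w_a\sim g(a,b)$ on the part of the cell $b$ outside its neck.

\subsubsection{Decay within a sheet}
Let $X$ be the sheet of $a$ with its necks removed, and let $\Z^n$ be its translation group. An amenable covering of a complete manifold preserves the bottom of the spectrum \cite{BMP}. Applying this to $M\to M/\Z^n$, we may take $h$ to be $\Z^n$-invariant. By Harnack's inequality we may normalize it so that $h\sim1$ on $X$.

For $f=\min(w_a,th)$, \eqref{gs} gives
$$Q(f)=Q(w_a,f)\le\<\be_a,f\>\lesssim t .$$
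The Sobolev inequality $\|\varphi\|_{2n/(n-2)}\lesssim\|\nabla\varphi\|_2$ holds on $X$, as one sees by extending $\varphi$ into each hole. Applied to $f/h$, it yields $|\{w_a>th\}\cap X|\lesssim t^{-n/(n-2)}$. So, for all $t>0$, at most $Ct^{-n/(n-2)}$ cells $b$ of this sheet satisfy $g(a,b)>t$. Since $n/(n-2)\le5/3$,
\begin{equation}\label{sheet}
\sum_{b\text{ in the sheet of }a}g(a,b)^{7/4}\lesssim1 .
\end{equation}
In particular, by Cauchy--Schwarz, $g(a,b)\le g(a,a)\lesssim1$ for all $a,b\in\Gamma$.

\subsubsection{Crossing a neck}
Suppose that the neck joining the cells $\nu,\nu'$ separates $a$ from $b$, with $a$ on the side of $\nu$. Put $G_a=g(a,\nu)+g(a,\nu')$, and define $G_b$ in the same way.

In the neck, $\Delta s^2\ge2$, so $1-s^2$ is a positive supersolution of $H+z$. The maximum principle gives $w_a\lesssim G_a$ there. Caccioppoli's inequality then gives $\|\nabla w_a\|_{L^2(|s|\le1/8)}\lesssim G_a$. The same bounds hold for $w_b$.

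Let $\zeta$ be $0$ on the side of $a$, be $1$ on the side of $b$, and be linear in $s$ for $|s|\le\tau$. Then $\|\nabla\zeta\|_2^2\lesssim\tau^{n-2}$, and
\begin{align*}
g(a,b)&=Q_z(\zeta w_a,w_b)-Q_z(w_a,\zeta w_b)\\
&=\int\nabla\zeta\cdot(w_a\nabla w_b-w_b\nabla w_a)\lesssim\tau^{(n-2)/2}G_aG_b .
\end{align*}
For small $\tau$, the special case $b=\nu'$ shows that $G_a\le2g(a,\nu)$. Likewise $G_b\le2g(\nu',b)$. Therefore
$$g(a,b)\lesssim\tau^{(n-2)/2}g(a,\nu)\,g(\nu',b).$$

Let $\Sigma_k$ be the sum of $g(a,b)^{7/4}$ over the cells $b$ separated from $a$ by exactly $k$ necks. It does not depend on $a$. Applying the last estimate to the first of these necks and using \eqref{sheet}, we get $\Sigma_k\le\frac12\Sigma_{k-1}$ for small $\tau$. Fix such a $\tau$. Then $\sum_bg(a,b)^{7/4}\lesssim1$. Using Harnack's inequality on whole cells and letting $z\to0$, we conclude that
\begin{equation}\label{Lr}
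w:=\int_0^\infty e^{-sH}\be\,ds\in L^{7/4}(M).
\end{equation}

\subsubsection{The test function}
We first bound $\|e^{-tH}\be\|_2$ from below, as in \cite{CPS}. Let $k_t(a)=\<e^{-tH}\be,\be_a\>$, $t\ge2$. By the parabolic Harnack inequality, the kernel of $e^{-(t-1)H}$ is $\lesssim k_t(a^{-1}b)$ on the product of the cells $a$ and $b$. Since $\|e^{-(t-1)H}\|=1$, convolution by $k_t$ has norm $\gtrsim1$.

By the Gaussian upper bound for the heat kernel, $\sum_{|a|>Ct}k_t(a)\to0$ as $t\to\infty$ if $C$ is large. Moreover, $\Gamma$ has the rapid decay property \cite{Jol}: convolution by $\varphi$ supported in $\{|a|\le R\}$ has norm $\lesssim R^C\|\varphi\|_{\ell^2}$. Hence, for large $t$,
$$\|e^{-tH}\be\|_2\gtrsim\|k_t\|_{\ell^2}\gtrsim t^{-C}.$$

Let $f_t=\int_t^{2t}e^{-sH}\be\,ds$. It is smooth, tends to zero at infinity, and satisfies $0\le f_t\le w$. By the spectral theorem, there is $N$ such that, for large $t$,
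$$\|f_t\|_2^2\ge t^2\|e^{-2tH}\be\|_2^2\ge t^{-N},$$
$$Q(f_t)\le t^{-1/2}\|f_t\|_2^2+t^2e^{-2\sqrt t}Q(\be)\lesssim t^{-1/2}\|f_t\|_2^2 .$$
Take $f=(f_t-\sigma)_+$ with $\sigma=t^{-4(N+1)}$. By \eqref{Lr},
$$|\{f\ne0\}|\lesssim\sigma^{-7/4},\qquad\|f_t\|_2^2-\|f\|_2^2\le2\sigma^{1/4}\int w^{7/4}\lesssim t^{-1}\|f_t\|_2^2 .$$
Since $|\nabla f|\le|\nabla f_t|$, it follows that $Q(f)\lesssim t^{-1/2}\|f\|_2^2$. Thus $\La(v)\lesssim v^{-c}$, with $c=1/(14(N+1))$.

In particular $\ka_p=0$ for every $p$. For $F=|u|^q$ we have $m(1/v)=v^{1-q}$, so $\La(v)/m(1/v)\to0$ when $q<1+c$. Theorem \ref{thm-bu} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{APV} J.-Ph. Anker, V. Pierfelice, M. Vallarino, The wave equation on hyperbolic spaces, \emph{J. Differential Equations} 252 (2012).
\bibitem{APV2} J.-Ph. Anker, V. Pierfelice, M. Vallarino, The wave equation on Damek--Ricci spaces, \emph{Ann. Mat. Pura Appl.} 194 (2015).
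\bibitem{AZ} J.-Ph. Anker, H.-W. Zhang, Wave equation on general noncompact symmetric spaces, arXiv:2010.08467.
\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995).
\bibitem{BMP} W. Ballmann, H. Matthiesen, P. Polymerakis, On the bottom of spectra under coverings, \emph{Math. Z.} 288 (2018).
\bibitem{BGG} E. Berchio, D. Ganguly, G. Grillo, Sharp Poincar\'e--Hardy and Poincar\'e--Rellich inequalities on the hyperbolic space, \emph{J. Funct. Anal.} 272 (2017).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BZ} J. Brieussel, T. Zheng, Speed of random walks, isoperimetry and compression of finitely generated groups, \emph{Ann. of Math.} 193 (2021).
\bibitem{Br} R. Brooks, The fundamental group and the spectrum of the Laplacian, \emph{Comment. Math. Helv.} 56 (1981).
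\bibitem{Ca} D. Cartwright, Some examples of random walks on free products of discrete groups, \emph{Ann. Mat. Pura Appl.} 151 (1988).
\bibitem{CPS} I. Chatterji, C. Pittet, L. Saloff-Coste, Connected Lie groups and property RD, \emph{Duke Math. J.} 137 (2007).
\bibitem{CS} T. Coulhon, L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoam.} 9 (1993).
\bibitem{DW} W. Dai, C. Wang, Global existence for quasilinear wave equations on hyperbolic space, arXiv:2607.16063.
\bibitem{Fo} J. Fontaine, A semilinear wave equation on hyperbolic spaces, \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{GLS} V. Georgiev, H. Lindblad, C. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, \emph{Amer. J. Math.} 119 (1997).
\bibitem{Gl} R. Glassey, Finite-time blow-up for solutions of nonlinear wave equations, \emph{Math. Z.} 177 (1981); Existence in the large for $\Box u=F(u)$ in two space dimensions, \emph{Math. Z.} 178 (1981).
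\bibitem{Go} S. Gou\"ezel, Local limit theorem for symmetric random walks in Gromov-hyperbolic groups, \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem{dlH} P. de la Harpe, Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint, \emph{C. R. Acad. Sci. Paris} 307 (1988).
\bibitem{HP} J. Higes, I. Peng, Assouad--Nagata dimension of connected Lie groups, \emph{Math. Z.} 273 (2013).
\bibitem{Jo} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, \emph{Manuscripta Math.} 28 (1979).
\bibitem{Jol} P. Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, \emph{Trans. Amer. Math. Soc.} 317 (1990).
\bibitem{Kan} Y. Kannai, Off diagonal short time asymptotics for fundamental solutions of diffusion equations, \emph{Comm. Partial Differential Equations} 2 (1977).
\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963).
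\bibitem{LS} U. Lang, T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, \emph{Int. Math. Res. Not.} (2005).
\bibitem{LL} F. Ledrappier, S. Lim, Local limit theorem in negative curvature, \emph{Duke Math. J.} 170 (2021).
\bibitem{MS} G. Mancini, K. Sandeep, On a semilinear elliptic equation in $\hn$, \emph{Ann. Sc. Norm. Super. Pisa} 7 (2008).
\bibitem{SW} L. Saloff-Coste, W. Woess, Transition operators on co-compact $G$-spaces, \emph{Rev. Mat. Iberoam.} 22 (2006).
\bibitem{Sa} D. Sattinger, On global solution of nonlinear hyperbolic equations, \emph{Arch. Rational Mech. Anal.} 30 (1968).
\bibitem{Si} T. Sideris, Nonexistence of global solutions to semilinear wave equations in high dimensions, \emph{J. Differential Equations} 52 (1984).
\bibitem{SSW} Y. Sire, C. Sogge, C. Wang, The Strauss conjecture on negatively curved backgrounds, \emph{Discrete Contin. Dyn. Syst.} 39 (2019).
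\bibitem{St} W. Strauss, Nonlinear scattering theory at low energy, \emph{J. Funct. Anal.} 41 (1981).
\bibitem{Su} D. Sullivan, Related aspects of positivity in Riemannian geometry, \emph{J. Differential Geom.} 25 (1987).
\bibitem{Ta} D. Tataru, Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation, \emph{Trans. Amer. Math. Soc.} 353 (2001).
\bibitem{WZ} C. Wang, X. Zhang, Wave equations with logarithmic nonlinearity on hyperbolic spaces, arXiv:2304.01595.
\bibitem{Z} X. Zhang, The critical conjecture of wave equations with logarithmic nonlinearity on $\mathbb H^2$, arXiv:2309.10384.
\end{thebibliography}

\end{document}
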